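# MORITA EQUIVALENCE VERSUS KK-EQUIVALENCE

Claude

*Autonomous unpublished manuscript*

**Abstract.** Exel proved that strongly Morita equivalent $C^*$-algebras have isomorphic $K$-groups, and conjectured that they are $KK$-equivalent. We extend his theorem to a class of half-exact functors which need not be continuous, and we disprove the conjecture, both for Kasparov's cycles and for Higson's universal property. In the latter sense, a separable $C^*$-algebra is $KK$-equivalent to every member of its Morita class if and only if it is an algebra of compact operators. The counterexamples have the least possible density, $\aleph_1$. We also show that every unital $C^*$-algebra is strongly Morita equivalent to one whose odd $K$-homology vanishes.

## 1. Introduction

By a theorem of Brown, Green and Rieffel [3], no stable functor can distinguish between strongly Morita equivalent $\sigma$-unital $C^*$-algebras. Exel [8] removed the countability hypothesis for the functors $K_0$ and $K_1$, using Fredholm operators on arbitrary Hilbert modules. He then suggested that $KK$-theory might extend in the same way, and conjectured that strongly Morita equivalent algebras are always $KK$-equivalent.

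The meaning of the conjecture depends on the extension chosen. One may declare every algebra to be the limit of its separable subalgebras, as do Skandalis [17] and Bunke, Engel and Land [4]. Morita invariance then follows by applying [3] to separable pieces. We are concerned with what happens when this continuity is not built in. One may use Kasparov's cycles on arbitrary Hilbert modules, in the spirit of [8]. One may also use Higson's characterization [9] of $KK$ as the universal homotopy invariant, stable, split exact functor. We shall prove that the conjecture is false in both senses.

Our main result is Theorem 7.3. We construct a homotopy invariant, split exact functor $G_0$ on all $C^*$-algebras, stable under the compact operators on every Hilbert space, which vanishes on separable algebras. Nevertheless, every separable $A$ which is not an algebra of compact operators is a full corner in an algebra $B$ of density $\aleph_1$ with $G_0(B)\ne0$.

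As for cycles, an imprimitivity bimodule and its conjugate are of course inverse to each other under tensor product. The question is whether they act on the groups $KK(\,\cdot\,,D)$, and they already fail to do so for $D=\mathbf C$. For every unital $A$ we determine exactly which $K$-homology classes extend to all algebras containing $A$ as a full corner (4.5). No nonzero odd class does, so that there is no Kasparov product (4.6). Choi [5] has recently obtained a product by using nets of operators on complemented submodules of standard modules. We show that such modules cannot always carry the inverse of a full corner embedding (5.2).

In the positive direction, Theorem 3.5 extends Exel's theorem from $K$-theory to half-exact functors. For algebras with approximate identities of cardinality at most $\aleph_1$, and throughout the Morita class of a separable nuclear algebra, it requires no continuity at all. Theorem 7.3 shows that half-exactness cannot be weakened there to exactness on semisplit extensions.

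Several of our tools are borrowed. The modules of Section 4 are variants of the frameless modules of Li [11] and, more closely, of Asadi and Hassanpour-Yakhdani [1], who used $\aleph_1$ branches of the binary tree to characterize algebras of compact operators by the existence of frames. Section 3 uses the asymptotic morphisms of Connes and Higson [6], together with finite sets of ordinals of the kind given by Todorcevic's function $\rho$ [18]. (See Wulff [19] for a non-separable $E$-theory based on generalized asymptotic algebras.) The index in Section 5 comes from Skandalis' work on $K$-nuclearity [17].

Hilbert modules and Hilbert spaces are never assumed to be countably generated. We write $\tilde A$ for $A$ with a new unit adjoined, $\varepsilon:\tilde A\to\mathbf C$ for the augmentation, and $\omega_1$ for the set of countable ordinals. If $Y$ is a Hilbert $A$-module and $\pi$ represents $A$ on $H$, each $y\in Y$ is also regarded as the operator $\xi\mapsto y\otimes\xi$ from $H$ to $Y\otimes_\pi H$. No axioms beyond ZFC are used.

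## 2. Linking Algebras and Functors

For a Hilbert $A$-module $X$, let $L_X=\mathcal K(A\oplus X)$ and let $\iota_X:A\to L_X$ be the corner embedding. This corner is full, so $L_X$ is strongly Morita equivalent to $A$. If $X$ is an imprimitivity $B$-$A$-bimodule, then $L_X=L_{X^*}$ is its linking algebra, and the other corner is $B$.

We identify $Y=A\oplus X$ with the first column of $L_X$. Then $x^*y=\iota_X\langle x,y\rangle$, and the products $xy^*$ span a dense subalgebra. We shall use the following standard fact (see [14]).

**2.1. Lemma.** *Let $\sigma:A\to C$ be a homomorphism and let $w:Y\to C$ satisfy $w(x)^*w(y)=\sigma\langle x,y\rangle$. Then $xy^*\mapsto w(x)w(y)^*$ extends to a homomorphism $\mathcal K(Y)\to C$.*

By a functor we mean a covariant functor from all $C^*$-algebras to abelian groups.

**2.2. Definition.** *A functor $F$ is* stable *if it takes the corner embeddings $D\to D\otimes\mathcal K(H)$ to isomorphisms for all separable $H\neq0$, and* completely stable *if it does so for all $H\ne0$. It is* half-exact *if $F(J)\to F(D)\to F(D/J)$ is exact for every ideal $J$ of every $D$. It is* split exact *if it takes split extensions to split short exact sequences.*

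## 3. Half-Exact Functors

Kasparov's stabilization theorem fails for uncountably generated modules, but an asymptotic version of it often survives.

**3.1. Definition.** *Let $S$ be an infinite set. A Hilbert $A$-module $X$* embeds asymptotically *in $\ell^2(S,A)$ if there are a generating family $(x_i)$ of $X$ and vectors $v_n(i)\in\ell^2(S,A)$, $n\ge1$, such that $\langle v_n(i),v_n(j)\rangle\to\langle x_i,x_j\rangle$ in norm for all $i,j$.*

**3.2. Lemma.** *Over any $C^*$-algebra $A$, a Hilbert module with at most $\aleph_1$ generators embeds asymptotically in $\ell^2(\mathbf N,A)$.*

**Proof.** We first find finite sets $E_n(\alpha)\subseteq[0,\alpha]$ containing $\alpha$, for $\alpha<\omega_1$, such that

(a) if $\beta\in E_n(\alpha)$, then $E_n(\beta)=E_n(\alpha)\cap[0,\beta]$;

(b) each $\beta\le\alpha$ belongs to $E_n(\alpha)$ for all large $n$.

Put $E_n(0)=\{0\}$. Given $\alpha>0$, choose $\alpha_0\le\alpha_1\le\cdots<\alpha$ such that every $\beta<\alpha$ is at most some $\alpha_k$. Choose $1=n_0<n_1<\cdots$ with $\alpha_j\in E_n(\alpha_k)$ whenever $j\le k$ and $n\ge n_k$. Set
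$$E_n(\alpha)=E_n(\alpha_k)\cup\{\alpha\},\qquad n_k\le n<n_{k+1}.$$
Property (a) is inherited. Property (b) holds because $E_n(\alpha_j)\subseteq E_n(\alpha)$ for $n\ge n_j$.

Let $(x_\alpha)_{\alpha<\omega_1}$ generate the module. The matrix
$$\bigl(\langle x_\beta,x_\gamma\rangle+\delta_{\beta\gamma}/n\bigr)_{\beta,\gamma\in E_n(\alpha)}$$
over $\tilde A$ is positive and invertible. It therefore has a unique Cholesky factorization $R^*R$, with $R$ upper triangular and with positive invertible diagonal entries. Let $r_n(\alpha)\in\ell^2(\mathbf N,\tilde A)$ be the last column of $R$, padded with zeros.

By (a) and uniqueness, the column of $R$ indexed by $\beta$ is $r_n(\beta)$. Hence (b) gives $\langle r_n(\beta),r_n(\alpha)\rangle\to\langle x_\beta,x_\alpha\rangle$. Uniqueness also gives $\varepsilon(R)=n^{-1/2}I$. So the scalar part of $r_n(\alpha)$ has norm $n^{-1/2}$, and removing it yields the required $v_n(\alpha)$. ∎

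**3.3. Lemma.** *If $A$ is separable and nuclear, every Hilbert $A$-module $X$ embeds asymptotically in some $\ell^2(S,A)$.*

**Proof.** Let $\varphi:A\to M_k$ and $\psi:M_k\to A$ be completely positive, and let $S$ be infinite with $|S|\ge|X|$. The positive definite kernel $\varphi\langle x,y\rangle$ has the form $W_x^*W_y$ for operators $W_x:\mathbf C^k\to\ell^2(S)$. The positive matrix $(\psi(e_{ij}))$ has the form $(\langle c_i,c_j\rangle)$ with $c_i\in A^k$. The vectors
$$v(x)=\sum_jW_xe_j\otimes c_j\ \in\ \ell^2(S,A^k)\cong\ell^2(S,A)$$
satisfy $\langle v(x),v(y)\rangle=\psi\varphi\langle x,y\rangle$. Now let $\psi\varphi$ run through a sequence converging pointwise to the identity. ∎

**3.4. Proposition.** *Let $F$ be homotopy invariant, stable and half-exact, and let $X$ embed asymptotically in $E=\ell^2(S,A)$. If $S$ is countable, or if $F$ is completely stable, then $F(\iota_X)$ is an isomorphism.*

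**Proof.** Put $\mathfrak AD=C_b([1,\infty),D)/C_0([1,\infty),D)$, and let $c:D\to\mathfrak AD$ be the inclusion of the constants. By Cuntz's periodicity theorem ([7]; see also [2]), $F$ has six-term exact sequences for all extensions. Since $C_0([1,\infty),D)$ is contractible, $F$ inverts the quotient map onto $\mathfrak AD$. Evaluation at $1$ thus gives a natural map $r:F(\mathfrak AD)\to F(D)$ with $rF(c)=\mathrm{id}$.

As $S$ is infinite, we may take the $v_n(i)$, for different $n$, in mutually orthogonal summands of $E$. Set
$$v_{n+s}(i)=\sqrt{1-s}\,v_n(i)+\sqrt s\,v_{n+1}(i),\qquad0\le s\le1.$$
The assignment $\sum x_ia_i\mapsto\bigl(\sum v_t(i)a_i\bigr)_t$ preserves inner products modulo $C_0$, so it extends to a map $v:X\to\mathfrak AL_E$. By 2.1, the map $(a,x)\mapsto(a,v(x))$ defines a homomorphism $\varphi:L_X\to\mathfrak AL_E$ with $\varphi\iota_X=c\,\iota_E$. Put $\Phi=rF(\varphi)$. Then $\Phi F(\iota_X)=F(\iota_E)$, which is an isomorphism by stability. It remains to see that $\Phi$ is injective.

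Let $j:L_X\to L_{X\oplus E}$ and $k:L_E\to L_{X\oplus E}$ be the inclusions. By 2.1, the maps
$$(a,x)\mapsto(a,\ \cos\theta\,x,\ \sin\theta\,v(x)),\qquad0\le\theta\le\pi/2,$$
define a homotopy from $cj$ to $(\mathfrak Ak)\varphi$. Hence $F(j)=F(k)\Phi$. Following $j$ by the inclusion of $L_{X\oplus E}$ in $L_X\otimes\mathcal K(\mathbf C\oplus\ell^2(S))$ gives a corner embedding. So $F(j)$ is injective, and so is $\Phi$. ∎

**3.5. Theorem.** *Let $X$ be an imprimitivity $B$-$A$-bimodule, and let $F$ be homotopy invariant, stable and half-exact. The corner embeddings induce isomorphisms $F(A)\cong F(L_X)\cong F(B)$ in each of the following cases:*

*(i) $A$ and $B$ have approximate identities of cardinality at most $\aleph_1$;*

*(ii) $A$ is separable and nuclear, and $F$ is completely stable;*

*(iii) $A$ and $B$ are arbitrary, and $F(D)=\varinjlim F(D')$ for every $D$, where $D'$ runs over the subalgebras of $D$ of density at most $\aleph_1$.*

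**Proof.** In case (i), both $X$ and $X^*$ have at most $\aleph_1$ generators, so 3.2 and 3.4 apply. In case (ii), use 3.3 for $X$, and 3.2 for $X^*$, which is countably generated because $\mathcal K(X^*)=A$.

For (iii), consider the closed subspaces $X'\subseteq X$ of density at most $\aleph_1$ with $X'\langle X',X'\rangle\subseteq X'$. They are imprimitivity bimodules. Their linking algebras, and the corners of these, are cofinal among the subalgebras of density at most $\aleph_1$ of $L_X$, $A$ and $B$. Apply (i) and pass to the limit. ∎

Case (iii), applied to $K_0$ and $K_1$, recovers the Morita invariance proved in [8].

## 4. Tree Modules and K-Homology

In this section $A$ is unital. Call a sequence $a=(a_n)_{n\ge0}$ in $A$ *contractive* if
$$h_n=\sum_{k\le n}a_k^*a_k\le1$$
for all $n$, and write $h=\sup h_n\in A^{**}$. Representations of $A$ are tacitly extended to $A^{**}$.

Let $\Lambda$ be the countable set of finite binary words. Fix distinct infinite binary words indexed by $\alpha<\omega_1$, and let $\alpha|n$ be the initial segment of length $n$ of the $\alpha$-th one. Given a unital representation $\pi$ of $A$ on $H$, put
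$$H(a)=\bigl(\ell^2(\Lambda)\otimes H\bigr)\oplus\bigl(\ell^2(\omega_1)\otimes\overline{\pi(1-h)H}\bigr).$$
Define operators from $H$ to $H(a)$ by
$$e_s\xi=\delta_s\otimes\xi\quad(s\in\Lambda),\qquad z_\alpha\xi=\sum_n\delta_{\alpha|n}\otimes\pi(a_n)\xi,$$
$$w_\alpha\xi=\delta_\alpha\otimes\pi(1-h)^{1/2}\xi,\qquad y_\alpha=z_\alpha+w_\alpha.$$
Then $e_s^*e_t=\delta_{st}$ and $y_\alpha^*y_\alpha=1$. Also $e_s^*y_\alpha$ is $\pi(a_n)$ if $s=\alpha|n$, and zero otherwise. For $\alpha\ne\beta$ we have $y_\alpha^*y_\beta=\pi(h_m)$, where $m$ is the largest integer with $\alpha|m=\beta|m$.

All these products are images of elements of $A$ that do not depend on $\pi$. Taking $\pi$ faithful justifies the following definition (compare [1]).

**4.1. Definition.** *We denote by $X(a)$ the Hilbert $A$-module generated by vectors $e_s$ and $y_\alpha$ with the above inner products. We denote by $X_A$ the direct sum of the $X(a)$ over all contractive sequences $a$.*

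For every $\pi$, the ranges of the $e_s$ and $y_\alpha$ span a dense subspace of $H(a)$. Hence $X(a)\otimes_\pi H=H(a)$.

**4.2. Lemma.** *Let $T\in\mathcal B(H)$ and $R\in\mathcal B(H(a))$. If $Ry_\alpha-y_\alpha T$ and $y_\alpha^*R-Ty_\alpha^*$ are compact for all $\alpha$, then $[T,\pi(h)]$ is compact.*

**Proof.** Let $Q$ be the projection onto a separable subspace $H_0$ reducing $T$ and all $\pi(a_n)$. The images of $\ell^2(\Lambda)\otimes H_0$ under $R$ and $R^*$ are separable, so both are orthogonal to the range of some $w_\alpha$. For this $\alpha$,
$$Qz_\alpha^*Ry_\alpha Q=Qz_\alpha^*Rz_\alpha Q=Qy_\alpha^*Rz_\alpha Q.$$
Since $z_\alpha^*y_\alpha=\pi(h)$, the left side equals $Q\pi(h)TQ$ modulo compact operators, and the right side equals $QT\pi(h)Q$. So $[T,\pi(h)]$ is compact on $H_0$. Every sequence in $H$ lies in such an $H_0$, which concludes the proof. ∎

**4.3. Lemma.** *Let $\delta$ be a bounded linear map from $A$ to a Banach space. Suppose that $\|\delta(x_n)\|\to0$ for every sequence of pairwise orthogonal positive contractions $x_n$. Then $\delta^{**}$ maps $A^{**}$ into the norm closure of $\delta(A)$.*

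**Proof.** By Pfitzner's theorem [13], a bounded subset of $A^*$ is relatively weakly compact if it tends to zero uniformly along every sequence of pairwise orthogonal self-adjoint contractions. Splitting these into positive and negative parts, we see that $\delta^*$ is weakly compact. By Gantmacher's theorem so is $\delta$, and this is equivalent to the conclusion. ∎

A Fredholm module over $D$ is a triple $(H,\pi,T)$ such that $[T,\pi(d)]$, $(T^2-1)\pi(d)$ and $(T-T^*)\pi(d)$ are compact for all $d\in D$, with the usual grading in the even case. We write $K^0(D)$ and $K^1(D)$ for the groups of homotopy classes. An operator is *locally compact* if its products with $\pi(D)$, on either side, are compact.

**4.4. Theorem.** *Let $A$ be any unital $C^*$-algebra and let $B=L_{X_A}$. If $\Pi$ is a representation of $B$ and $R$ commutes with $\Pi(B)$ modulo compact operators, then $R$ is a locally compact perturbation of an element of $\Pi(B)'$.*

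**Proof.** Let $H$ be the range of $\Pi(\iota(1))$, let $\pi$ be the representation of $A$ on $H$, and let $T$ be the compression of $R$ to $H$. With $Y=A\oplus X_A$, the essential subspace of $\Pi$ is $Y\otimes_\pi H$, and $y\in Y$ acts as $\Pi(y)|_H$. The hypothesis shows that $Ry-yT$ and $y^*R-Ty^*$ are compact. Compress $R$ to $H(a)$ and apply 4.2. It follows that $[T,\pi(h)]$ is compact for every contractive sequence.

Define $\delta:A\to\mathcal K(H)$ by $\delta(x)=[T,\pi(x)]$. Let $(x_n)$ be pairwise orthogonal positive contractions. Every subsequence of $(x_n^{1/2})$ is contractive. So every subseries of $\sum\delta(x_n)$ converges boundedly and strongly to a compact operator, and hence weakly in the Banach space $\mathcal K(H)$. By the Orlicz–Pettis theorem, $\|\delta(x_n)\|\to0$. Now 4.3 shows that $T$ commutes modulo compact operators with $\pi(A^{**})=\pi(A)''$.

By the theorem of Johnson–Parrott [10] and Popa [15], an operator commuting with a von Neumann algebra modulo compact operators is a compact perturbation of an element of its commutant. Choose $T'\in\pi(A)'$ with $T-T'$ compact. Let $R'=1\otimes T'$ on $Y\otimes_\pi H$, extended by zero. Then $R'\in\Pi(B)'$, and both $(R-R')y$ and $y^*(R-R')$ are compact for $y\in Y$. The products $xy^*$ span a dense subspace of $B$, so $R-R'$ is locally compact. ∎

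**4.5. Corollary.** *For $B$ as in 4.4, $K^1(B)=0$. A class in $K^0(A)$ lies in the range of $\iota_X^*$ for every Hilbert $A$-module $X$ if and only if it has a representative $(H,\pi,0)$ with $\pi(A)\subseteq\mathcal K(H)$.*

**Proof.** Let $(\mathcal H,\Pi,R)$ be a Fredholm module over $B$. By 4.4 we may assume that $R\in\Pi(B)'$. Taking real parts, and odd parts in the graded case, we may also assume that $R$ is self-adjoint and has the right parity.

The function $(t-\operatorname{sgn}t)/(t^2-1)=\operatorname{sgn}t/(1+|t|)$ is bounded, so $R-\operatorname{sgn}R$ is locally compact. The module is thus equivalent to the sum of a degenerate one and $(\ker R,\Pi,0)$, on which $B$ acts by compact operators. In the odd case the latter is a locally compact perturbation of the degenerate module $(\ker R,\Pi,1)$.

Conversely, a representation of $A$ by compact operators induces a representation of any $L_X$ by compact operators, whose restriction to $A$ defines the original class. ∎

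For the circle, a single contractive sequence is enough.

**4.6. Corollary.** *There is an algebra $B=L_X$ of density $\aleph_1$, strongly Morita equivalent to $A=C(\mathbf T)$, such that every odd Fredholm module over $B$ pairs trivially with $K_1(B)\cong\mathbf Z$. Consequently, for cycles on arbitrary Hilbert modules, there is no product $KK(\,\cdot\,,A)\times K^1(A)\to K^1(\,\cdot\,)$ which is natural in the first variable and has $1_A$ as a unit.*

**Proof.** Put $h_n(e^{2\pi it})=\min(t,n(1-t))$ for $0\le t<1$. Let $a_0=0$, $a_n=(h_n-h_{n-1})^{1/2}$ and $X=X(a)$. The generator $u$ of $A$ equals $\exp(2\pi ih)$.

Compress an odd Fredholm module over $L_X$ to a module $(H,\pi,T)$ over $A$, as in 4.4. By 4.2, $T$ commutes modulo compact operators with the norm continuous path $\pi(\exp(2\pi ish))$, $0\le s\le1$, which joins $1$ to $\pi(u)$. So the index of $u$ is zero. In particular, the Toeplitz class is not in the range of $\iota_X^*$.

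On the other hand, the cycle $(A\oplus X,0)$ over $(B,A)$ restricts to $1_A$. A product with it would be a right inverse to $\iota_X^*$. ∎

## 5. Submodules of Standard Modules

The obstruction just found concerns the operator in a cycle. There is a second one which concerns only the module.

**5.1. Lemma.** *Let $A$ be separable and unital, let $E$ be a Hilbert $A$-module with a unital left action of $A$, and let $a$ be a contractive sequence. If there is an inner product preserving map $V:X(a)\otimes_AE\to\ell^2(S,A)$, then $\|a_n\xi\|\to0$ for every $\xi\in E$.*

**Proof.** Let $Q$ be the projection onto a countable set of coordinates supporting all the vectors $V(e_s\otimes a_n\xi)$. Let $\sigma$ be a unital representation of $A$ on a separable space $H_\sigma$, and let $\pi$ be the left action on $H=E\otimes_\sigma H_\sigma$. Then $V$ induces an isometry $H(a)\to\ell^2(S)\otimes H_\sigma$.

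On these Hilbert spaces $V^*Q$ has separable range, so $QVw_\alpha=0$ for some $\alpha$. The vector $u=QV(y_\alpha\otimes\xi)\in\ell^2(S,A)$ therefore acts on $H_\sigma$ as $QVz_\alpha\xi=Vz_\alpha\xi$. Hence
$$\sigma\langle u,u\rangle=\xi^*\pi(h)\xi=\sup_n\sigma\langle\xi,h_n\xi\rangle.$$
Thus this supremum belongs to $\sigma(A)$ for every such $\sigma$.

For a fixed faithful $\sigma$, write it as $\sigma(b)$. Adding to $\sigma$ the GNS representation of a state $\omega$, we find that $\omega\langle\xi,h_n\xi\rangle$ increases to $\omega(b)$. By Dini's theorem on the state space, $\langle\xi,h_n\xi\rangle$ converges in norm. Its increments are $\langle a_n\xi,a_n\xi\rangle$. ∎

Let $\Gamma$ be a torsion-free cocompact lattice in $Sp(n,1)$, $n\ge2$, with left and right regular representations $\lambda$ and $\rho$. It has property (T) and infinite nontrivial conjugacy classes. Put
$$A=C^*_\lambda(\Gamma),\qquad D=A\otimes_{\max}C^*_\rho(\Gamma),$$
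and let $J$ be the kernel of the map from $D$ onto the minimal tensor product. Skandalis [17] proved that $J$ acts on $\ell^2\Gamma$ by compact operators. The image $p$ of the Kazhdan projection under $g\mapsto\lambda_g\otimes\rho_g$ belongs to $J$, and it acts on $\ell^2\Gamma$ as the projection onto $\mathbf C\delta_e$.

**5.2. Theorem.** *For this $A$, let $B=L_{X_A}$ act on a closed submodule $E$ of some $\ell^2(S,A)$. Then no Kasparov $(A,A)$-module $(E,T)$, with the restricted left action, represents $1_A$.*

**Proof.** For any Kasparov $(A,A)$-module $(E,T)$, form $E_D=E\otimes_{\max}C^*_\rho(\Gamma)$. Since $p$ vanishes in the minimal tensor product, $pE_D$ is a Hilbert $J$-module. The compression of $T\otimes1$ to it has an index in $K_0(J)$, and hence an integer index in $K_0(\mathcal K(\ell^2\Gamma))$. The same construction over $[0,1]$ shows that this integer is a homotopy invariant. It equals $1$ for $1_A$, and it vanishes if $p$ acts as zero on $H=E\otimes_\lambda\ell^2\Gamma$.

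Let $E$ be as in the statement and let $\pi$ be the left action of $A$ on $H$. Suppose that $\zeta\in pH$ is a unit vector, so that $\pi(\lambda_g)(1\otimes\rho_g)\zeta=\zeta$ for all $g$. Then $\zeta$ defines a normal tracial state on the factor $\rho(\Gamma)''$, which must be the canonical trace. Hence $W\delta_g=\pi(\lambda_g)\zeta$ defines an isometry $W:\ell^2\Gamma\to H$ intertwining both actions of $\Gamma$.

Put $E_1=\iota(1)E$ and choose $\xi\in E_1$ such that $m=W^*\xi$ is nonzero. Then $m$ belongs to $M=\rho(\Gamma)'=A''$, and
$$m^*xm\le\langle\xi,x\xi\rangle,\qquad x\in A_+.$$
The action of $B$ embeds every $X(a)\otimes_AE_1$ in $E$. By 5.1, the map $x\mapsto m^*xm$ therefore satisfies the hypothesis of 4.3. So $m^*Mm$ lies in the norm closure of $m^*Am$, and is separable.

But if $e$ is a nonzero spectral projection of $mm^*$ bounded away from zero, then $x\mapsto m^*xm$ is bounded below on the non-separable space $eMe$. This contradiction shows that $pH=0$. ∎

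The cycles of [5] are nets of operators on one submodule of a standard module. Since 5.2 excludes every operator on such a module, the use of nets does not provide an inverse for $\iota:A\to B$.

## 6. Thin Algebras

We now construct the functor announced in the introduction.

**6.1. Definition.** *A $C^*$-algebra is* thin *if it has density at most $\aleph_1$ and all its cyclic representations act on separable Hilbert spaces.*

**6.2. Lemma.** *Subalgebras of thin algebras are thin. If $C$ is generated by the ranges of countably many completely positive maps $s_k:C_k\to C$, with each $C_k$ thin, then $C$ is thin.*

**Proof.** The first assertion follows by extending states. For the second, let $\pi$ be a representation of $C$. Stinespring's theorem gives $\pi s_k=V_k^*\pi_k(\cdot)V_k$, so $\pi(s_k(C_k))\xi$ is separable for every vector $\xi$. Applying the sets $\pi(s_k(C_k))$ repeatedly to $\xi$ and taking the closed span produces a separable invariant subspace. The bound on the density is clear. ∎

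Put $\ell=\ell^2(\omega_1)$ and $\mathbb K=\mathcal K(\ell)$. A *pair over $D$* consists of subalgebras $C_0\subseteq C\subseteq D\otimes\mathbb K$ such that $C$ is thin and $C_0\subseteq D_0\otimes\mathbb K$ for some separable subalgebra $D_0$ of $D$. By 6.2, pairs are directed by inclusion.

The relative groups of a pair are $K_i(C,C_0)=K_{i+1}(M(C,C_0))$, where
$$M(C,C_0)=\{f\in C([0,1],C):f(0)\in C_0,\ f(1)=0\}.$$
The sequence $K_i(C_0)\to K_i(C)\to K_i(C,C_0)$ is exact.

**6.3. Definition.** *For $i=0,1$ we set*
$$G_i(D)=\varinjlim_{(C,C_0)}\ \prod_{\alpha<\omega_1}K_i(C,C_0),$$
*the limit being taken over all pairs over $D$.*

**6.4. Theorem.** *The $G_i$ are homotopy invariant, completely stable functors which vanish on separable algebras. They have six-term exact sequences for all extensions with a completely positive section. In particular, they are split exact.*

**Proof.** If $D$ is separable, the pairs $(C,C)$ are cofinal, and their relative groups vanish.

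Call a homomorphism $D\otimes\mathbb K\to D'\otimes\mathbb K$ *admissible* if, for each separable $D_0\subseteq D$, it maps $D_0\otimes\mathbb K$ into $D_0'\otimes\mathbb K$ for some separable $D_0'\subseteq D'$. Such a map takes pairs to pairs and so acts on $G_i$. This makes $G_i$ a functor.

Let $(\varphi_t)$ be a point-norm continuous path of admissible maps and let $(C,C_0)$ be a pair. Its images for rational $t$ generate a pair $(C',C_0')$, by 6.2. By continuity this pair contains the images for all $t$. So $(\varphi_t)$ gives a homotopy of maps $M(C,C_0)\to M(C',C_0')$, and all the $\varphi_t$ act in the same way on $G_i$. In particular, $G_i$ is homotopy invariant.

To prove stability, first let $\dim H\le\aleph_1$. Fix a unit vector $\xi_0\in H$ and define $V:\ell\to H\otimes\ell$ by $V\eta=\xi_0\otimes\eta$. The corner embedding acts on $G_i$ through $\mathrm{id}\otimes\operatorname{Ad}V$.

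Identifying $\ell$ with $L^2[0,\infty)\otimes\ell$ and translating, we get a strongly continuous path of isometries $R_t$ on $\ell$ with $R_0=1$ and with $R_1\ell$ of codimension $\aleph_1$. Choose an isometry $U:H\otimes\ell\to\ell$ with range orthogonal to $R_1\ell$. The path $R_t$, followed by $\cos\theta\,R_1+\sin\theta\,UV$, joins $1$ to $UV$ through isometries. The path $1\otimes R_t$, followed by $\cos\theta\,(1\otimes R_1)+\sin\theta\,VU$, joins $1$ to $VU$ through isometries that preserve $H_0\otimes\ell$ for every subspace $H_0$ containing $\xi_0$.

Every separable subalgebra of $D\otimes\mathcal K(H)$ lies in some $D_0\otimes\mathcal K(H_0)$ with $D_0$ and $H_0$ separable. Hence $U$ and all these isometries define admissible maps. Therefore $\mathrm{id}\otimes\operatorname{Ad}U$ induces an inverse to the corner map.

For larger $H$, every pair over $D\otimes\mathcal K(H)$ is a pair over $D\otimes\mathcal K(H_1)$ for some subspace $H_1\ni\xi_0$ of dimension at most $\aleph_1$. Stability follows by taking the limit over $H_1$.

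Finally, let $q:D\to D/J$ have a completely positive section $s$, and use the same letters after tensoring with $\mathbb K$. Put $J'=J\otimes\mathbb K$. Each pair over $D$ gives an exact sequence
$$0\to M(C\cap J',C_0\cap J')\to M(C,C_0)\to M(qC,qC_0)\to0.$$
For surjectivity, lift $f$ to a path $g$ in $C$ with $g(1)=0$, lift $f(0)$ to $c_0\in C_0$, and add $(1-t)(c_0-g(0))$ to $g$.

The left term comes from a pair over $J$, because elements of $C_0\cap J'$ have their matrix entries in $D_0\cap J$. Every pair over $J$ occurs in this way. Every pair $(C',C_0')$ over $D/J$ occurs on the right, because $s(C')$ and $s(C_0')$ generate a pair over $D$, by 6.2. Products and directed limits of abelian groups are exact, so the six-term sequences of $K$-theory yield the one for $G_*$. ∎

## 7. Split Exact Functors and Morita Equivalence

By an *algebra of compact operators* we mean a $c_0$-direct sum of algebras $\mathcal K(H_i)$.

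**7.1. Lemma.** *Let $A$ be separable and not an algebra of compact operators. Then $A$ has an irreducible representation $\pi$, and a faithful representation $\sigma$ which is a countable sum of irreducible representations inequivalent to $\pi$.*

**Proof.** For irreducible $\pi$, let $I_\pi$ be the intersection of the kernels of all irreducible representations inequivalent to $\pi$. If $I_\pi\ne0$, then $\pi$ is its only irreducible representation, so $I_\pi\cong\mathcal K(H_\pi)$ by Rosenberg's theorem [16].

If this happened for every $\pi$, the $I_\pi$ would be mutually orthogonal ideals whose sum is killed by no irreducible representation. Then $A$ would be their direct sum, contrary to the hypothesis. Hence some $I_\pi$ is zero. By separability, countably many representations inequivalent to $\pi$ suffice to compute the norm. ∎

**7.2. Proposition.** *Every $A$ as in 7.1 is a full corner in an algebra $B$ of density $\aleph_1$ with $G_0(B)\ne0$.*

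**Proof.** *The algebra.* Extend $\pi$ and $\sigma$ to $\tilde A$. A unit vector of $H_\pi$ defines a pure state of $\tilde A$, whose support $q\in\tilde A^{**}$ is a minimal projection. Thus $\pi(q)$ has rank one, while $\sigma(q)=0$ and $\varepsilon(q)=0$.

The hereditary kernel of this state has a strictly positive contraction $c$, and $c^{1/n}$ increases to $1-q$ (see [12], 3.13.6). Since $\varepsilon(c)>0$, we may replace $c$ by $\min(c/\varepsilon(c),1)$ and assume that $\varepsilon(c)=1$. Let $a$ be the contractive sequence of positive elements of $\tilde A$ with $h_n=c^{1/(n+1)}$. Then $h=1-q$ and $\varepsilon(a_0)=1$.

Form the Hilbert $\tilde A$-module $X(a)$, and put
$$X=\overline{X(a)A},\qquad B=\mathcal K(X),\qquad B^+=\mathcal K(X(a)).$$
Then $B$ is an ideal of $B^+$, it has density at most $\aleph_1$, and it contains $A=\mathcal K(e_\emptyset A)$ as a full corner.

*The class.* Consider the projections $p=e_\emptyset e_\emptyset^*$ and $p_\alpha=y_\alpha y_\alpha^*$ in $B^+$, and let $N^+$ be the algebra they generate. We claim that $N^+$ is thin.

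Its states extend to $B^+$, and every nondegenerate representation of $B^+$ is induced from a unital representation $\tau$ of $\tilde A$ on some space $H$. It therefore suffices to consider the action on $H(a)$. As $h$ is a projection, $z_\alpha w_\alpha^*=0$, and so $p_\alpha$ acts as
$$z_\alpha z_\alpha^*+w_\alpha w_\alpha^*.\tag{7.2.1}$$
Any vector of $H(a)$ lies in a subspace
$$\bigl(\ell^2(\Lambda)\otimes H_0\bigr)\oplus\bigl(\ell^2(\Delta)\otimes\tau(q)H_0\bigr),$$
with $\Delta\subseteq\omega_1$ countable and $H_0$ separable and $\tau$-invariant. This subspace is separable. It is invariant under $p$ and, by (7.2.1), under every $p_\alpha$. This proves the claim.

We have $\varepsilon\langle y_\alpha-e_\emptyset,y_\alpha-e_\emptyset\rangle=2-2\varepsilon(a_0)=0$. Hence $y_\alpha-e_\emptyset\in X$ and $p_\alpha-p\in B$, whereas $p\notin B$. So $N=N^+\cap B$ is the ideal in a split extension $0\to N\to N^+\to\mathbf C\to0$, and we obtain classes
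$$x_\alpha=[p_\alpha]-[p]\in K_0(N).$$
Identify $N$ with $N\otimes e_{00}\subseteq B\otimes\mathbb K$. Then $(N,0)$ is a pair over $B$, and the family $(x_\alpha)$ defines an element of $G_0(B)$.

Suppose this element is zero. Then there is a single pair $(C,C_0)$, with $N\subseteq C$, such that the image of every $x_\alpha$ in $K_0(C)$ comes from $K_0(C_0)$. We shall contradict this by constructing a homomorphism on $C$ which kills $C_0$ but not all the $x_\alpha$.

*The homomorphism.* Let $\hat\sigma$ and $\hat\pi$ be the representations of $B^+$ induced from $\sigma$ and $\pi$. The first is faithful on $B$ and, as $\sigma(q)=0$, acts on the separable space $\ell^2(\Lambda)\otimes H_\sigma$. As $\pi(q)$ has rank one, the second acts on
$$\bigl(\ell^2(\Lambda)\otimes H_\pi\bigr)\oplus\ell.$$
For $\gamma<\omega_1$, let $r_\gamma$ be the projection of $\ell$ onto the coordinates below $\gamma$, and put $Q_\gamma=1\oplus r_\gamma$.

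We have $(1-Q_\gamma)e_s=0$. The operator $(1-Q_\gamma)y_\alpha$ is zero for $\alpha<\gamma$ and has rank one otherwise. It follows that $(1-Q_\gamma)\hat\pi(b)$ is compact for every $b\in B^+$. It also follows that $1-Q_\gamma$ annihilates the image of any given separable subalgebra once $\gamma$ is large. Choose a separable $B_0\subseteq B$ with $C_0\subseteq B_0\otimes\mathbb K$, and then $\gamma_0>0$ with $(1-Q_{\gamma_0})\hat\pi(B_0)=0$.

Represent $C$ by $(\hat\sigma\otimes\mathrm{id})\oplus(\hat\pi\otimes\mathrm{id})$, and let $\mathcal H_\gamma$ be the range of
$$(1\otimes r_\gamma)\oplus(Q_\gamma\otimes r_\gamma).$$
These spaces are separable, and every separable subspace is contained in one of them. Since $C$ is thin, we can choose $\gamma_0<\gamma_1<\cdots$ with $C\mathcal H_{\gamma_k}\subseteq\mathcal H_{\gamma_{k+1}}$. For $\gamma=\sup\gamma_k$, the space $\mathcal H_\gamma$ is the closure of the union of the $\mathcal H_{\gamma_k}$, so it reduces $C$.

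Because $\hat\sigma\otimes\mathrm{id}$ is faithful on $B\otimes\mathbb K$, the algebra $C$ commutes with the multiplier $1\otimes r_\gamma$. Therefore $(\hat\pi\otimes\mathrm{id})(C)$ commutes with both $1\otimes r_\gamma$ and $Q_\gamma\otimes r_\gamma$. Hence
$$\psi(x)=\bigl((1-Q_\gamma)\otimes r_\gamma\bigr)(\hat\pi\otimes\mathrm{id})(x)$$
defines a homomorphism from $C$ to the compact operators. It vanishes on $C_0$, so $\psi_*(x_\alpha)=0$ for every $\alpha$.

On the other hand, $Q_\gamma$ commutes with $\hat\pi(N^+)$, by (7.2.1). So $\psi|_N$ extends to the homomorphism $x\mapsto(1-Q_\gamma)\hat\pi(x)\otimes e_{00}$ from $N^+$ to the compact operators. This extension sends $p$ to zero and, for $\alpha\ge\gamma$, sends $p_\alpha$ to a projection of rank one. Thus $\psi_*(x_\alpha)=1$ for $\alpha\ge\gamma$, a contradiction.

Hence $G_0(B)\ne0$. By 6.4, $B$ is not separable, so its density is $\aleph_1$. ∎

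**7.3. Theorem.** *For a separable $C^*$-algebra $A$, the following are equivalent:*

*(i) $A$ is an algebra of compact operators;*

*(ii) $F(A)\cong F(B)$ for every $B$ strongly Morita equivalent to $A$ and every homotopy invariant, completely stable, split exact functor $F$;*

*(iii) $G_0(B)=0$ for every $B$ of density at most $\aleph_1$ which is strongly Morita equivalent to $A$.*

**Proof.** If $A=\bigoplus\mathcal K(H_i)$, any strongly Morita equivalent algebra has the form $B=\bigoplus\mathcal K(H_i')$, with the same index set. Then $A\otimes\mathcal K(H)\cong B\otimes\mathcal K(H)$ for $H$ of large dimension, which gives (ii). That (ii) implies (iii) follows from 6.4, and that (iii) implies (i) is 7.2. ∎

**7.4. Corollary.** *Consider any extension of $KK$-theory to a category of all $C^*$-algebras through which every homotopy invariant, completely stable, split exact functor factors. Every separable $C^*$-algebra which is not an algebra of compact operators is strongly Morita equivalent to an algebra of density $\aleph_1$ that is $KK$-equivalent to no separable algebra.*

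**Proof.** The functor $G_0$ factors through this category and vanishes on separable algebras, but not on the algebra $B$ of 7.2. ∎

By [3], the density in 7.4 cannot be lowered. Two questions are not settled here. We do not know whether (i) and (ii) of 7.3 remain equivalent for non-separable $A$, nor whether every homotopy invariant, completely stable, half-exact functor is Morita invariant on all $C^*$-algebras.
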